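# Complete leading-twist ρ meson generalized parton distributions in the Nambu–Jona-Lasinio model

Claude

*Autonomous unpublished manuscript*

**Abstract.** All eighteen leading-twist quark generalized parton distributions (GPDs) of the $\rho$ meson, nine chiral-even and nine chiral-odd, are obtained in closed form in the Nambu–Jona-Lasinio model. The calculation is complete at leading order in $1/N_c$. It holds at arbitrary skewness and for a class of regulators that includes the proper time and Pauli–Villars schemes. Polynomiality is proved for every Mellin moment, and the momentum and angular momentum sum rules hold exactly. The chiral-even GPDs are continuous at $x=\pm\xi$, except for an explicit scalar-exchange $D$-term. The discontinuities reported earlier for $H_2$ and $\tilde H_1$ are therefore absent. It is also proved that no regulator of this class satisfies the positivity bound near $x=\xi$.

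## I. Introduction

Generalized parton distributions [1–4] join the longitudinal momentum and the transverse position of partons in one picture of a hadron. They enter deeply virtual Compton scattering (DVCS), and their moments give the electromagnetic and gravitational form factors. A spin-1 hadron has nine chiral-even [5] and nine chiral-odd [6] quark GPDs at leading twist. These are constrained by polynomiality [7] and by the conservation of the energy-momentum tensor [8].

Chiral-even $\rho$ meson GPDs have been studied with light-front models and wave functions in Refs. [9–11]. In the Nambu–Jona-Lasinio (NJL) model, the forward distributions were studied in Ref. [12] and the gravitational form factors in Ref. [13]. The closest work is that of Zhang, Kang and Ping [14]. They gave off-forward expressions for five GPDs from the undressed quark triangle, and found two of them to be discontinuous at $x=\xi$. The chiral-odd GPDs and the verification of polynomiality are listed as open in the sequel [15].

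In this work we calculate all eighteen GPDs with the fully dressed operator, and we correct the $x$ dependence found in Ref. [14]. The method builds on the double distribution representation [1,3], which was applied to the NJL pion in Ref. [16]. The dressing of the bilocal operator follows Refs. [17,18], where it was carried out for the pion and for the constituent quark.

Sec. II specifies the model and gives the GPDs. Sec. III derives their properties, and Sec. IV is a summary. The trace algebra is collected in the Appendix.

## II. NJL model and GPDs

### A. NJL model

We use the two-flavor model of Ref. [14], with the couplings normalized as in Ref. [15],

$$
\begin{aligned}
\mathcal L={}&\bar\psi(i\gamma\cdot\partial-m_0)\psi+G_\pi[(\bar\psi\psi)^2-(\bar\psi\gamma_5\vec\tau\psi)^2]-G_\omega(\bar\psi\gamma_\mu\psi)^2\\
&-G_\rho[(\bar\psi\gamma_\mu\vec\tau\psi)^2+(\bar\psi\gamma_\mu\gamma_5\vec\tau\psi)^2].
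\end{aligned}\tag{1}
$$

The dressed quark mass is $M$, and the $\rho$ mass is $m<2M$. We write $\bar y=1-y$ for any fraction $y$.

In a loop, the squared loop momentum in the numerator is first cancelled against a denominator. A weight $w(\tau)$ is then inserted in the integral over the total proper time. All results are expressed through

$$
I_j(\sigma)=\int_0^\infty d\tau\,\tau^{j-1}w(\tau)e^{-\tau\sigma},\qquad I_j'=-I_{j+1}.\tag{2}
$$

The weight may be any real bounded function that is $O(\tau^2)$ at $\tau=0$. In the proper time scheme, $w=1$ on $[\Lambda_{\rm UV}^{-2},\Lambda_{\rm IR}^{-2}]$ and $w=0$ elsewhere. Then $I_{-1}$, $I_0$, $I_1$ are the functions $\mathcal C_0$, $\bar{\mathcal C}_1$, $2\bar{\mathcal C}_2/\sigma$ of Ref. [14]. The Pauli–Villars scheme has $w=\sum_jc_je^{-\tau\Lambda_j^2}$.

We define

$$
J(t)=\int_0^1dy\,I_0(M^2-y\bar yt),\qquad K(t)=\int_0^1dy\,y\bar y\,I_0(M^2-y\bar yt).\tag{3}
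$$

The gap equation and the $\rho$ pole condition are

$$
1-\frac{m_0}{M}=\frac{N_cG_\pi}{\pi^2}I_{-1}(M^2),\qquad \frac1{2G_\rho}=\frac{N_c}{\pi^2}m^2K(m^2).\tag{4}
$$

The $\rho$ vertex is $\sqrt{Z_\rho}\gamma^\mu\tau^a$. With $N=N_cZ_\rho/4\pi^2$ and $\sigma_y=M^2-y\bar ym^2$, the residue at the pole gives

$$
4N\int_0^1dy\,y\bar y\,[I_0(\sigma_y)+y\bar ym^2I_1(\sigma_y)]=1 .\tag{5}
$$

### B. The definition and calculation of GPDs

Scalar products are written $(uv)$, and we put $\hat v=\gamma\cdot v$ and ${\rm Tr}=\frac14{\rm tr}_{\rm D}$. The kinematic variables are

$$
P=\frac{p+p'}2,\quad \Delta=p'-p,\quad t=\Delta^2\le0,\quad n^2=0,\quad (nP)=1,\quad (n\Delta)=-2\xi .\tag{6}
$$

The polarization vectors are $a=\epsilon$ and $b=\epsilon'^*$, with $(ap)=(bp')=0$. The $u$ quark correlator of the $\rho^+$ is

$$
\mathcal F[\Gamma]=\frac12\int\frac{dz}{2\pi}e^{izx}\langle p'|\bar u(-\tfrac z2n)\,\Gamma\,u(\tfrac z2n)|p\rangle .\tag{7}
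$$

At leading twist $\Gamma$ is $\hat n$, $\hat n\gamma_5$ or $\hat e\hat n=in_\mu\sigma^{\mu\nu}e_\nu$, where $e$ is transverse. We abbreviate

$$
\begin{gathered}
[v_1v_2v_3v_4]={\rm Tr}[\gamma_5\hat v_1\hat v_2\hat v_3\hat v_4]=i\epsilon_{\mu\nu\rho\sigma}v_1^\mu v_2^\nu v_3^\rho v_4^\sigma\qquad(\epsilon_{0123}=1),\\
\{uv\}={\rm Tr}[\hat e\hat n\hat u\hat v]=(nu)(ev)-(nv)(eu),\\
S_1=(na)(bP),\quad S_2=(nb)(aP),\quad L_v=[nabv],\quad U_v=[n\Delta Pv],\\
\Sigma_\pm=(bP)U_a\pm(aP)U_b,\qquad \Omega_\pm=(nb)U_a\pm(na)U_b .
\end{gathered}\tag{8}
$$

The GPDs are defined by [5–7]

$$
\begin{aligned}
\mathcal F[\hat n]={}&-(ab)H_1+(S_1+S_2)H_2-\frac{2(aP)(bP)}{m^2}H_3\\
&+(S_1-S_2)H_4+\Big[m^2(na)(nb)+\frac{(ab)}3\Big]H_5,
\end{aligned}\tag{9}
$$

$$
\mathcal F[\hat n\gamma_5]=L_P\tilde H_1+\frac2{m^2}(\Sigma_+\tilde H_2+\Sigma_-\tilde H_3)+\frac12\Omega_+\tilde H_4,\tag{10}
$$

$$
\begin{aligned}
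\mathcal F[\hat e\hat n]={}&m\{ba\}H_1^T+m[(na)\{bP\}+(nb)\{aP\}]H_2^T+m[(na)\{b\Delta\}+(nb)\{a\Delta\}]H_5^T\\
&+\frac{(aP)}m\big[\{b\Delta\}(H_4^T+H_3^T)+\{bP\}(H_8^T+H_9^T)\big]\\
&+\frac{(bP)}m\big[\{a\Delta\}(H_4^T-H_3^T)+\{aP\}(H_8^T-H_9^T)\big]\\
&+\frac{\{P\Delta\}}m\Big[(ab)H_6^T+\frac{(aP)(bP)}{m^2}H_7^T\Big].
\end{aligned}\tag{11}
$$

Our $H_{1,2,5}^T$ are those of Ref. [6] divided by $2\sqrt2$. By $G$ parity, the $d$ quark GPDs are $-H_i(-x)$, $\tilde H_i(-x)$ and $-H_i^T(-x)$.

We begin with the triangle diagram. Let $\kappa=k-P$, $k_1=\kappa+p$, $k_2=\kappa+p'$, $D_{1,2}=k_{1,2}^2-M^2$ and $D_3=\kappa^2-M^2$. Then

$$
\mathcal F_\triangle[\Gamma]=N\int\frac{d^4k}{i\pi^2}\,\delta(x-nk)\,\frac{{\rm Tr}[\Gamma X]}{D_1D_2D_3},\qquad X=(\hat k_1+M)\hat a(\hat\kappa+M)\hat b(\hat k_2+M).\tag{12}
$$

We assign the Feynman parameters $\alpha_1$, $\alpha_2$ and $\beta=1-\alpha_1-\alpha_2$ to $D_1$, $D_2$ and $D_3$, and we put

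$$
\alpha=\alpha_2-\alpha_1,\qquad \sigma=M^2-\beta\bar\beta m^2-\alpha_1\alpha_2t,\qquad \int_T=\int_{\alpha_1,\alpha_2,\beta\ge0}d\alpha_1d\alpha_2 .\tag{13}
$$

Since $\sigma\ge M^2-m^2/4>0$, the functions $I_j\equiv I_j(\sigma)$ are smooth on the triangle $T$.

The delta function is written as a Fourier integral over $z$. With $k_0=\beta P-\alpha\Delta/2$ and $n^2=0$, the exponent of the loop integrand is

$$
\tau(\alpha_1D_1+\alpha_2D_2+\beta D_3)+iz(x-nk)=\tau\Big(k-k_0-\frac{izn}{2\tau}\Big)^2-\tau\sigma+iz(x-\beta-\alpha\xi).
$$

The Gaussian integration therefore gives

$$
\int\frac{d^4k}{i\pi^2}\frac{\delta(x-nk)f(\kappa)}{D_1D_2D_3}=-\int_T\int_0^\infty d\tau\,w\,e^{-\tau\sigma}\langle f\rangle\,\delta(x-\beta-\alpha\xi),\tag{14}
$$

where $\langle f\rangle$ is evaluated with

$$
\kappa\to-\alpha_1p-\alpha_2p'+n\,d+\ell,\qquad d=\frac{\partial_x}{2\tau},\qquad \langle\ell^\mu\rangle=0,\qquad\langle\ell^\mu\ell^\nu\rangle=-\frac{g^{\mu\nu}}{2\tau}.\tag{15}
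$$

The term $n\,d$ is the effect of the delta function on the tensor integrals. Explicit factors $(nk)=x$ stand to the left of $d$. If one denominator is cancelled, $-\int_T\int d\tau$ is replaced by $\int d\tau/\tau$ times the integral along the corresponding edge of $T$.

Let $R[f]=\int_Tf\,\delta(x-\beta-\alpha\xi)$. Let $E_1$, $E_2$, $E_3$ be the same integral along the edges $\alpha_1=0$, $\alpha_2=0$, $\beta=0$. For $0<\xi<1$, with $y_1=\frac{x+\xi}{1+\xi}$ and $y_2=\frac{x-\xi}{1-\xi}$,

$$
\begin{gathered}
R[f]=\frac{\theta(-\xi<x<1)}{2\xi}\int_{\max(0,y_2)}^{y_1}d\beta\,f\big|_{\alpha=(x-\beta)/\xi},\qquad
E_3[f]=\frac{\theta(|x|<\xi)}{2\xi}f\big|_{\beta=0,\ \alpha=x/\xi},\\
E_1[f]=\frac{\theta(\xi<x<1)}{1-\xi}f\big|_{\alpha_1=0,\ \beta=y_2},\qquad
E_2[f]=\frac{\theta(-\xi<x<1)}{1+\xi}f\big|_{\alpha_2=0,\ \beta=y_1}.
\end{gathered}\tag{16}
$$

The traces are reduced in the Appendix. The triangle parts of the unpolarized GPDs are

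$$
H_1-\tfrac13H_5=N\Big\{\Big(\tfrac{1-\xi}2E_1+\tfrac{1+\xi}2E_2+xE_3\Big)[I_0]+R\big[(xm^2+\tfrac12\bar xt)I_1-2xI_0\big]\Big\},\tag{17a}
$$

$$
H_2+H_4=2N\big\{2x\,\partial_xR[\alpha_1I_0]+E_2[I_0]+R[(\beta m^2+\alpha_1t)I_1]\big\},\tag{17b}
$$

$$
H_2-H_4=2N\big\{2x\,\partial_xR[\alpha_2I_0]+E_1[I_0]+R[(\beta m^2+\alpha_2t)I_1]\big\},\tag{17c}
$$

$$
H_3=8Nm^2x\,R[\alpha_1\alpha_2I_1],\tag{17d}
$$

$$
H_5=-N\,\partial_xR\Big[\Big(\beta(1-2\beta)+\frac{(4\alpha_1\alpha_2+\beta)t}{2m^2}\Big)I_0\Big].\tag{17e}
$$

The polarized GPDs are

$$
\begin{aligned}
\tilde H_1&=N\{2R[(M^2-\sigma)I_1]-\Phi-t\Psi\},&\qquad \tilde H_3&=Nm^2\xi\,\Psi,\\
\tilde H_2&=Nm^2\{2R[\alpha_1\alpha_2I_1]-\Psi\},& \tilde H_4&=N\Phi,
\end{aligned}\tag{18}
$$

where

$$
\Phi=\partial_xR[\beta I_0],\qquad \Psi=\frac{\Phi+2m^2\xi^{-1}R[\alpha\beta I_1]}{4m^2-t}.\tag{19}
$$

There is no pole at $\xi=0$, because $\xi^{-1}R[\alpha\beta I_1]\to-\partial_xR[\alpha^2\beta I_1]$. The triangle parts of the chiral-odd GPDs are

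$$
\begin{gathered}
H_1^T=\frac{NM}{2m}\big\{(E_1+E_2)[I_0]+(4m^2-t)R[\beta I_1]\big\},\qquad H_5^T=-\frac{NM}{2m}\partial_xR[I_0],\\
(H_3^T,H_4^T,H_6^T,H_8^T,H_9^T)=NMm\,R\big[(\alpha,\ 2-\beta,\ -1,\ 2\alpha,\ -2\beta)\,I_1\big],\\
H_2^T=H_7^T=0 .
\end{gathered}\tag{20}
$$

### C. The dressing of the operator

The leading order in $1/N_c$ is the tree approximation of the bosonized action. Besides the triangle it contains one more type of diagram. The two $\rho$ mesons produce a meson field $V$, which couples to the operator through the bubble

$$
\mathcal B[\Gamma;V]=\frac{N_c}{8\pi^2}\int\frac{d^4k}{i\pi^2}\,\delta(x-nk)\frac{{\rm Tr}[\Gamma(\hat k_1+M)V(\hat k_2+M)]}{D_1D_2}.\tag{21}
$$

$G$ parity excludes the $\pi$, $a_1$ and $\omega$ fields. In Eq. (1) there remain the isoscalar mass shift $V=\delta M$ and the neutral $\rho$ field $V=\hat v$, with $(v\Delta)=0$. The nonzero leading-twist bubbles are

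$$
\begin{gathered}
\mathcal B[\hat n;\delta M]=\frac{N_c}{4\pi^2}M\,\delta M\,xE_3[I_0],\qquad
\mathcal B[\hat n;\hat v]=\frac{N_c}{4\pi^2}t\,(nv)E_3[\alpha_1\alpha_2I_0],\\
\mathcal B[\hat e\hat n;\hat v]=\frac{N_c}{8\pi^2}M\{v\Delta\}E_3[I_0].
\end{gathered}\tag{22}
$$

The sources of the two fields are the local triangles

$$
\begin{aligned}
\int dx\,\mathcal F_\triangle[\gamma^\mu]&\equiv j^\mu=-\Big[(ab)F_1+\frac{2(aP)(bP)}{m^2}F_3\Big]P^\mu+[a^\mu(bP)+b^\mu(aP)]F_2,\\
\int dx\,\mathcal F_\triangle[1]&\equiv j_S=-NM[(ab)s_1-4(aP)(bP)s_3].
\end{aligned}\tag{23}
$$

Here the $F_i(t)$ are the first moments of Eq. (17), written out in Eq. (31), and

$$
s_3=\int_T(1-4\alpha_1\alpha_2)I_1,\qquad s_1=m^2\int_T\beta(3-2\beta)I_1-\frac t2s_3 .\tag{24}
$$

The field equations are $\delta M=-2G_\pi\langle\bar\psi\psi\rangle$ and $v^\mu=2G_\rho\langle\bar\psi\gamma^\mu\tau_3\psi\rangle$. Each matrix element equals $4\int dx\,(\mathcal F_\triangle+\mathcal B)$. One factor 2 comes from Eq. (7) and one from the two flavors. Solving with Eq. (4), we obtain

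$$
\delta M=-\frac{16\pi^2j_S}{N_cD_S},\qquad v^\mu=\frac{4\pi^2j^\mu}{N_cD_V},\tag{25}
$$

$$
D_S=(4M^2-t)J(t)+\mu_0^2,\qquad \mu_0^2=\frac{2\pi^2m_0}{N_cG_\pi M},\qquad D_V=m^2K(m^2)-tK(t).\tag{26}
$$

For $w\ge0$ both denominators are positive at $t\le0$. For other weights we exclude their zeros. The terms to be added to the triangle are

$$
\begin{gathered}
\delta H_1=F_1\chi_V-s_1\chi_S,\qquad \delta H_2=F_2\chi_V,\qquad \delta H_3=F_3\chi_V+2m^2s_3\chi_S,\\
\delta H_4^T=F_2\chi_T,\qquad \delta H_6^T=-F_1\chi_T,\qquad \delta H_7^T=-2F_3\chi_T,
\end{gathered}\tag{27}
$$

where

$$
\chi_S=\frac{4NM^2xE_3[I_0]}{D_S},\qquad \chi_V=\frac{tE_3[\alpha_1\alpha_2I_0]}{D_V},\qquad \chi_T=\frac{MmE_3[I_0]}{2D_V}.\tag{28}
$$

The other twelve GPDs are unchanged. **Equations (17)–(20) and (27) are the complete result.** In particular, $H_2^T=0$ and $H_8^T=2H_3^T$ hold after dressing, and $H_7^T$ is generated entirely by $\rho$ exchange.

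## III. The properties of GPDs

### A. Symmetry properties and polynomiality

The reflection $\xi\to-\xi$ is equivalent to $\alpha_1\leftrightarrow\alpha_2$, which leaves $\sigma$ unchanged and interchanges $E_1$ and $E_2$. Hence $H_4$, $\tilde H_3$, $H_3^T$ and $H_8^T$ are odd in $\xi$, and the other nonzero GPDs are even. This is what time reversal requires [5,6].

For every integer $s\ge0$,

$$
\begin{gathered}
\int dx\,x^sR[f]=\int_T(\beta+\alpha\xi)^sf,\qquad \int dx\,x^sE_3[f]=\xi^s\int_0^1d\alpha_1\,\alpha^sf,\\
\int dx\,x^sE_{1,2}[f]=\int_0^1d\beta\,(\beta\pm\bar\beta\xi)^sf .
\end{gathered}\tag{29}
$$

These are polynomials in $\xi$ of degree at most $s$. A factor $x$ or $\xi$ raises the degree by one, and $\partial_x$ lowers it by one. The division by $\xi$ in Eq. (19) also lowers it by one, since it acts on an odd polynomial. The moments of the full GPDs are therefore polynomials with the following degrees.

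| GPDs | parity in $\xi$ | degree of $\int dx\,x^sH$ at most |
|---|---|---|
| $H_1,\ H_3$ | even | $s+1$ |
| $H_2,\ \tilde H_{1,2},\ H^T_{1,4,6,7,9}$ | even | $s$ |
| $H_4,\ \tilde H_3,\ H^T_{3,8}$ | odd | $s$ |
| $H_5,\ \tilde H_4,\ H_5^T$ | even | $s-1$ |

This proves the spin-1 polynomiality conditions [7] for all $s$. At $s=0$, the first moments in the last two rows vanish.

### B. Forward limit

At $\xi=t=0$ and $0<x<1$, the argument of $I_j$ is $\sigma_x$. The unpolarized distributions for meson helicity 1 and 0, the helicity distribution and the transversity distribution are

$$
\begin{aligned}
q^1(x)&=H_1-\tfrac13H_5=N[(1-2x\bar x)I_0+x\bar xm^2I_1],\\
q^0(x)&=H_1+\tfrac23H_5=4Nx\bar x\,[I_0+x\bar xm^2I_1],\\
\tilde H_1&=N[(2x-1)I_0+x\bar xm^2I_1],\\
H_1^T&=(NM/m)[I_0+2x\bar xm^2I_1].
\end{aligned}\tag{30}
$$

Equation (5) and $\int dx\,H_5=0$ give $\int q^0=\int q^1=1$. The quark spin fraction is $\Delta q=Nm^2\int dx\,x\bar xI_1$.

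The functions $q^1$, $q^0-q^1$ and $\tilde H_1$ coincide with $2F_1^u$, $b_1^u$ and $2g_1^u$ of Ref. [14]. The function called $H_1$ there equals Eq. (17a) at all $\xi$ and $t$, so it is the combination $H_1-H_5/3$.

### C. Form factors

The first moments of the triangle are

$$
\begin{aligned}
F_1&=N\int_0^1d\beta\,I_0(\sigma_\beta)+N\int_T[(\beta m^2+\tfrac12\bar\beta t)I_1-2\beta I_0],\\
F_2&=2N\int_0^1d\beta\,I_0(\sigma_\beta)+N\int_T[(2\beta m^2+\bar\beta t)I_1-2\bar\beta I_0],\\
F_3&=8Nm^2\int_T\beta\alpha_1\alpha_2I_1,\\
\tilde F_1&=2N\int_T(M^2-\sigma)I_1,\qquad \tilde F_2=2Nm^2\int_T\alpha_1\alpha_2I_1 .
\end{aligned}\tag{31}
$$

By Eq. (A4) they agree with Ref. [14], apart from the overall sign of $\tilde F_2$. Equation (27) multiplies $F_{1,2,3}$ by $1+tK(t)/D_V=m^2K(m^2)/D_V$. This is the dressed quark form factor, so the dressed form factors are now moments of the GPDs themselves.

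The second moments, summed over flavors, define the gravitational form factors [8]. We need

$$
\begin{gathered}
2\int dx\,x(H_1-\tfrac13H_5)=\mathcal G_1+\xi^2\mathcal G_3,\qquad 2\int dx\,xH_2=\mathcal G_5,\\
2\int dx\,xH_4=\xi\mathcal G_6,\qquad 2\int dx\,xH_5=-\frac t{4m^2}\mathcal G_6+\frac12\mathcal G_7 .
\end{gathered}\tag{32}
$$

Without gluons, the conservation laws require $\mathcal G_1(0)=1$, $\mathcal G_5(0)=2$ and $\mathcal G_7(t)=0$ [8,13]. We now derive these from the GPDs, using $\sigma_\beta=\sigma_{\bar\beta}$ throughout.

The momentum sum rule follows from $q^1(x)=q^1(\bar x)$. For the angular momentum, Eqs. (17b) and (17c) give

$$
\tfrac12\mathcal G_5(0)=N\int_0^1d\beta\,[(2\beta-4\beta\bar\beta^2)I_0+2\beta^2\bar\beta m^2I_1]=\int_0^1d\beta\,q^1(\beta)=1 .\tag{33}
$$

The expression in Ref. [14] is instead $H_2(x,0,0)=N[(1-2\bar x^2)I_0+\bar xm^2I_1]$ for $x>0$. It gives a total angular momentum $(1+\Delta q)/2$, which is $0.78$ for the value $\Delta q=0.551$ quoted there.

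For the third condition we use $(\beta,\alpha)$ as variables, so that $4\alpha_1\alpha_2=\bar\beta^2-\alpha^2$. Equations (17b) and (17c) give

$$
\mathcal G_6=2N\Big[\int_T\alpha^2(4I_0-tI_1)-\int_0^1d\beta\,I_0(\sigma_\beta)\Big]=4N\int_T(2\alpha^2-1)I_0 .\tag{34}
$$

The last step uses $\int_T\partial_\alpha(\alpha I_0)=\frac12\int d\beta\,I_0(\sigma_\beta)$. Together with Eq. (17e), this gives for every $t$

$$
\begin{aligned}
\frac{m^2\mathcal G_7}{4N}&=\int_T\Big[\beta(1-2\beta)m^2+\frac t2(\alpha^2-\beta\bar\beta)\Big]I_0\\
&=\int_T[\partial_\beta(\beta I_{-1})-\partial_\alpha(\alpha I_{-1})]=\int_0^1d\beta\,(\beta-\bar\beta)I_{-1}(\sigma_\beta)=0 .
\end{aligned}\tag{35}
$$

The form factor $\mathcal G_3$, studied with the local operator in Ref. [13], also takes a simple value at $t=0$. The triangle contributes

$$
2N\Big\{\tfrac13I_0(M^2)+\int_0^1d\beta\,\big[\tfrac13\bar\beta^3(m^2I_1-2I_0)-\bar\beta I_0\big]\Big\}=-1+\tfrac43\Delta q,
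$$

where we used Eq. (A4) at $t=0$ and $\int q^1=1$. Since $Ns_1(0)=2\Delta q$, scalar exchange adds $-\frac43\Delta q\,[1-\mu_0^2/D_S(0)]$. Hence

$$
\mathcal G_3(0)=-1+\frac43\,\Delta q\,\frac{\mu_0^2}{D_S(0)},\tag{36}
$$

which equals $-1$ in the chiral limit for every weight.

### D. Continuity

Let $0<\xi<1$ and let $f$ be smooth on $T$. By Eq. (16), $R[f]$ is continuous and piecewise smooth. Its derivative has the jumps (right limit minus left limit)

$$
{\rm disc}_{x=\xi}\,\partial_xR[f]=-\frac{f|_{\alpha_2=1}}{2\xi(1-\xi)},\qquad {\rm disc}_{x=-\xi}\,\partial_xR[f]=\frac{f|_{\alpha_1=1}}{2\xi(1+\xi)} .\tag{37}
$$

At both of these corners $\beta=\alpha_1\alpha_2=0$ and $I_0=c\equiv I_0(M^2)$. There are three cases.

1. In $H_5$ and $\Phi$, the function under $\partial_xR$ vanishes at both corners. Thus $H_5$ and all four $\tilde H_i$ are continuous at $x=\pm\xi$. So are Eq. (17d) and $\chi_V$.
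2. In Eq. (17a) at $x=\xi$, the $E_1$ term jumps by $c/2$ and $xE_3$ jumps by $-c/2$. At $x=-\xi$ the same cancellation occurs between the $E_2$ term and $xE_3$.
3. In Eq. (17c) at $x=\xi$, the derivative term jumps by $-c/(1-\xi)$ and $E_1$ jumps by $c/(1-\xi)$. Neither jumps at $x=-\xi$. In Eq. (17b) the only jumps are $\mp c/(1+\xi)$ at $x=-\xi$, and they cancel as well.

All nine chiral-even GPDs are therefore Lipschitz continuous at $x=\pm\xi$, apart from the term $\chi_S$. Without that term, their leading-order DVCS integrals $\int dx\,H/(x\mp\xi\pm i0)$ are finite.

The function $\chi_S$ depends on $x$ and $\xi$ only through $x/\xi$, so it is a $D$-term [19]. It jumps by $-2NM^2c/D_S$ at both points. For $c\neq0$ it causes a logarithmic divergence, which is confined to the $\xi$-independent subtraction constants of $H_1$ and $H_3$. In the chiral-odd sector, $H_1^T$, $H_5^T$ and $\chi_T$ have jumps proportional to $c$.

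The ultraviolet logarithm gives an independent test of the $\xi$ dependence. Set $I_0\to1$ and $I_1\to0$, and take $\Delta_\perp=0$ with transverse polarizations. For $x>\xi$ we have $R[1]=\bar x/(1-\xi^2)$ and $R[\beta]=\bar x(x-\xi^2)/(1-\xi^2)^2$, so

$$
H_1-\tfrac13H_5\to N\frac{x^2+\bar x^2-\xi^2}{1-\xi^2},\qquad \tilde H_1\to N\frac{x^2-\bar x^2-\xi^2}{1-\xi^2}.\tag{38}
$$

These are the shapes of the anomalous photon GPDs [20], which arise from the same loop. The $\tilde H_1$ of Ref. [14] lacks the term $-\xi^2$ in this numerator.

### E. Positivity

Let $V_{00}$ be $\mathcal F[\hat n]$ for two longitudinally polarized mesons. For $\xi<x<1$, the Cauchy–Schwarz inequality for states with one quark removed requires [4,21]

$$
|V_{00}(x,\xi,t)|^2\le q^0(y_1)\,q^0(y_2).\tag{39}
$$

Here $a=p/m-mn/(1+\xi)$ and $b=p'/m-mn/(1-\xi)$. With $S(k)=(\hat k-M)^{-1}$, we use in Eq. (12) the identities

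$$
S(k_1)\hat pS(\kappa)=S(\kappa)-S(k_1),\qquad S(\kappa)\hat p'S(k_2)=S(\kappa)-S(k_2).
$$

Only terms that retain $S(\kappa)$ and at least one other propagator have support in $\xi<x<1$. The exchange terms also vanish there. Using $\hat n\hat k\hat n=2(nk)\hat n$, we find

$$
V_{00}=2N\big[y_1\bar y_1I_0(\sigma_{y_1})+y_2\bar y_2I_0(\sigma_{y_2})\big]+4Nm^2\bar x\,y_1y_2\,R[I_1].\tag{40}
$$

As $x\to\xi^+$ we have $y_2\to0$, and $q^0(y_2)\to0$ by Eq. (30). At the same time $V_{00}\to2Ny\bar yI_0(\sigma_y)$, with $y=2\xi/(1+\xi)$. If Eq. (39) held for all $\xi$, then $I_0(\sigma_y)$ would vanish for all $0<y<1$. This would give $K(m^2)=0$, contradicting the pole condition (4).

Hence no weight $w$ that produces a $\rho$ meson at finite $G_\rho$ satisfies Eq. (39) everywhere. In the proper time scheme $I_0>0$, and the bound fails in an interval above $x=\xi$ for every $0<\xi<1$ and every physical $t$.

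## IV. Summary and conclusion

We have obtained the eighteen leading-twist quark GPDs of the $\rho$ meson at leading order in $1/N_c$, for a general proper time weight. They satisfy time reversal symmetry, polynomiality for all moments, the momentum and angular momentum sum rules, and $\mathcal G_7(t)=0$. The chiral-even triangle is continuous at $x=\pm\xi$, and the only chiral-even discontinuity at these points is the scalar-exchange $D$-term. The positivity bound fails near $x=\xi$, and no choice of weight repairs this.

The results refer to the Lagrangian (1) at the model scale. Isoscalar pseudoscalar and axial couplings, such as those of Ref. [13], would add exchange terms to the polarized GPDs. These terms and QCD evolution are not treated here.

## Appendix: useful formulas

**Integration by parts.** Let $\partial_i=\partial/\partial\alpha_i$. Since $\beta+\alpha\xi=1-(1+\xi)\alpha_1-(1-\xi)\alpha_2$,

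$$
\begin{aligned}
(1+\xi)\partial_xR[f]&=(E_3-E_1)[f]-R[\partial_1f],\\
(1-\xi)\partial_xR[f]&=(E_3-E_2)[f]-R[\partial_2f].
\end{aligned}\tag{A1}
$$

The derivatives of the loop functions are

$$
\partial_{1,2}I_j=[\alpha_{2,1}t-(1-2\beta)m^2]I_{j+1}.\tag{A2}
$$

Applying the two lines of Eq. (A1) to $(\frac12-\alpha_1)f$ and $(\frac12-\alpha_2)f$ and adding gives

$$
x\partial_xR[f]-R[f]+\tfrac12(E_1+E_2)[f]=R[(\alpha_1-\tfrac12)\partial_1f+(\alpha_2-\tfrac12)\partial_2f].\tag{A3}
$$

Applying them to $I_0$, or to $\alpha_1I_0$ and $\alpha_2I_0$, and integrating over $x$ gives

$$
\begin{aligned}
J(t)&=\int_0^1d\beta\,I_0(\sigma_\beta)+\int_T[\tfrac12\bar\beta t-(1-2\beta)m^2]I_1\\
&=2\int_TI_0+\int_T[2\alpha_1\alpha_2t-\bar\beta(1-2\beta)m^2]I_1 .
\end{aligned}\tag{A4}
$$

**Numerator.** Put $A=2(\kappa a)+\hat p\hat a$ and $B=2(\kappa b)+\hat b\hat p'$. The identity $(\hat\kappa+M)\hat a(\hat\kappa+M)=2(\kappa a)(\hat\kappa+M)-D_3\hat a$ and its analog for $b$ give

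$$
X=A(\hat\kappa+M)B-D_3Y,\qquad Y=A\hat b+\hat a\hat b(\hat k_2+M).\tag{A5}
$$

We use $(ap')=2(aP)$, $(bp)=2(bP)$ and $(pp')=m^2-t/2$. Under Eq. (15),

$$
(\kappa a)\to-2\alpha_2(aP)+(na)d+(\ell a),\qquad (\kappa b)\to-2\alpha_1(bP)+(nb)d+(\ell b).
$$

**Vector trace.** Direct expansion gives

$$
\begin{aligned}
{\rm Tr}[\hat nA\hat\kappa B]&=T_0+[2(\kappa p)+m^2]T_1+[2(\kappa p')+m^2]T_2,\\
{\rm Tr}[\hat nY]&=-T_1-T_2-T_3,
\end{aligned}\tag{A6}
$$

where

$$
\begin{aligned}
T_0={}&4x(\kappa a)(\kappa b)+\tfrac t2[(\kappa a)(nb)+(\kappa b)(na)]+(xm^2+\tfrac12\bar xt)(ab)-m^2(S_1+S_2)\\
&+2(1+\xi)(aP)(\kappa b)+2(1-\xi)(bP)(\kappa a)+4\bar x(aP)(bP),\\
T_1={}&S_2-(\kappa b)(na)-\tfrac12(1-\xi)(ab),\\
T_2={}&S_1-(\kappa a)(nb)-\tfrac12(1+\xi)(ab),\\
T_3={}&S_1+S_2-x(ab).
\end{aligned}
$$

Since $2(\kappa p)+m^2=D_1-D_3$ and $2(\kappa p')+m^2=D_2-D_3$, we have ${\rm Tr}[\hat nX]=T_0+\sum_iD_iT_i$. These denominators may be cancelled for any $w$. Indeed, $D_{1,2}-D_3$ acts on the proper time exponential as $\tau^{-1}\partial_{1,2}$, which produces the edge terms at the same $\tau$.

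Now apply Eq. (14). The coefficient of $(ab)$ gives Eq. (17a). The coefficient of $(aP)(bP)$ in $\langle T_0\rangle$ equals $16x\alpha_1\alpha_2$ on the support of the delta function, which gives Eq. (17d). The coefficients of $S_1$ and $(na)(nb)$ are

$$
H_2+H_4=N\big\{4x\partial_xR[\alpha_1I_0]-(1-\xi)\partial_xR[I_0]+R[(m^2+\alpha_1t)I_1]+(E_2+E_3)[I_0]\big\},
$$

$$
m^2H_5=-N\partial_x\big\{(x\partial_x-1)R[I_{-1}]+\tfrac12(E_1+E_2)[I_{-1}]+\tfrac t2R[I_0]\big\}.
$$

Equations (A1)–(A3) turn these into Eqs. (17b) and (17e). The coefficient of $S_2$ follows from $1\leftrightarrow2$, $\xi\to-\xi$.

**Axial trace.** The Schouten identity is

$$
(vn)[ab\Delta P]-(va)U_b+(vb)U_a-(v\Delta)L_P+(vP)L_\Delta=0 .
$$

Taking $v=n,P,\Delta$ and eliminating $[ab\Delta P]$ gives

$$
\Omega_-=-2\xi L_P-L_\Delta,\qquad \tfrac12\xi(4m^2-t)L_\Delta=tL_P+2\Sigma_+-2\xi\Sigma_- .\tag{A7}
$$

From Eq. (A5), ${\rm Tr}[\hat n\gamma_5X]=-W_1-W_2+D_3L_{\kappa+2P}$, with

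$$
W_1=2(\kappa a)[n\kappa bp']+2(\kappa b)[npa\kappa],\qquad W_2={\rm Tr}[\gamma_5\hat n\hat p\hat a\hat\kappa\hat b\hat p'].
$$

The term $W_2$ is linear in $\kappa$. It is evaluated with $\hat p\hat a\hat p=-m^2\hat a$, $\hat p'\hat b\hat p'=-m^2\hat b$ and $\hat n\hat p\hat a\hat n=2(np)\hat a\hat n-2(na)\hat p\hat n$. We obtain

$$
\begin{aligned}
\langle W_1\rangle&=4\alpha_1\alpha_2\Sigma_+-\frac2\tau L_P-d\,(\bar\beta\Omega_++\alpha\Omega_-),\\
\langle W_2\rangle&=m^2\Big(\bar\beta L_P-\frac\alpha2L_\Delta\Big)+d\,(\Omega_+-2L_P-\xi L_\Delta).
\end{aligned}\tag{A8}
$$

Hence $\mathcal F_\triangle[\hat n\gamma_5]/N=4R[\alpha_1\alpha_2I_1]\Sigma_++\frac12\Phi\,\Omega_++C_PL_P+C_\Delta L_\Delta$, where

$$
\begin{aligned}
C_P&=R[\bar\beta m^2I_1-2I_0]-\partial_xR[(1-\xi\alpha)I_0]+E_3[I_0]=2R[(M^2-\sigma)I_1]-\Phi,\\
2C_\Delta&=-m^2R[\alpha I_1]+\partial_xR[(\alpha-\xi)I_0]-E_3[\alpha I_0]=-\xi(4m^2-t)\Psi .
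\end{aligned}\tag{A9}
$$

The last equalities follow from Eq. (A1) and the decompositions

$$
1-\xi\alpha=\beta+(1+\xi)\alpha_1+(1-\xi)\alpha_2,\qquad \alpha-\xi=(1-\xi)\alpha_2-(1+\xi)\alpha_1-\xi\beta .
$$

Eliminating $L_\Delta$ with Eq. (A7) gives Eq. (18).

**Tensor trace.** Here ${\rm Tr}[\hat e\hat nX]=M(W_3-D_3\{ab\})$, with

$$
W_3=2(\kappa a)\{bp'\}+2(\kappa b)\{pa\}-2(bP)\{ap'\}-2(aP)\{pb\}+(pp')\{ab\}+(ab)\{P\Delta\}.
$$

Using $(na)\{bP\}-(nb)\{aP\}=-\{ab\}$, we find

$$
\begin{aligned}
\langle W_3\rangle={}&(aP)[(2-4\alpha_2)\{bP\}-(1+2\alpha_2)\{b\Delta\}]\\
&+(bP)[(4\alpha_1-2)\{aP\}-(1+2\alpha_1)\{a\Delta\}]\\
&+[(pp')-2d]\{ab\}+(ab)\{P\Delta\}+d\,[(na)\{b\Delta\}+(nb)\{a\Delta\}].
\end{aligned}\tag{A10}
$$

Comparison with Eq. (11) gives Eq. (20). For $H_1^T$ one first obtains $mH_1^T=NM\{(pp')R[I_1]-\partial_xR[I_0]+E_3[I_0]\}$, and then uses the sum of the two lines of Eq. (A1).

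**Scalar trace and bubbles.** The scalar trace is

$$
{\rm Tr}X=M[4(\kappa a)(\kappa b)-4(aP)(bP)+((pp')-D_3)(ab)].
$$

With the second form of Eq. (A4), it gives $j_S$ and Eq. (24).

In Eq. (21), a single denominator $D_{1,2}$ integrates to $-I_{-1}(M^2)\delta(x\pm\xi)$. For $V=\delta M$, the traces with $\Gamma=\hat n$ and $\Gamma=1$ are $2Mx\,\delta M$ and $\frac12(D_1+D_2+4M^2-t)\delta M$. The latter, together with the gap equation, gives $D_S$.

For $V=\hat v$, the trace with $\Gamma=\hat e\hat n$ is $M\{v\Delta\}$. With $\Gamma=\hat n$ it is $2x(vk)+\frac12(nv)(t-D_1-D_2)$. The first term gives $(nv)$ times

$$
x\partial_xE_3[I_{-1}]=-\tfrac t2E_3[\alpha^2I_0]-\tfrac12I_{-1}(M^2)[\delta(x-\xi)+\delta(x+\xi)].\tag{A11}
$$

The delta functions cancel against the $D_{1,2}$ terms, which leaves Eq. (22). The remaining leading-twist bubbles vanish, because in them $k$ is replaced by a combination of $\Delta$ and $n$.
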